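\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\mathbf{\Sigma}^0_2}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\Credit}{\mathrm{Credit}}
\newcommand{\Capped}{\mathrm{Capped}}
\newcommand{\MP}{\mathrm{MP}}

\title{Positionality against chance and a memory lower bound}
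\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a prefix-independent objective which is positional over arbitrary game graphs remains positional in finite stochastic games, as parity, Rabin and energy objectives do. We show that the answer is negative, already for Markov decision processes with two vertices.

We then prove that finite memory, randomisation and a step counter together do not repair the failure. For every $\eta\in(0,1)$ we construct a prefix-independent $\sig$ objective which is positional over arbitrary game graphs and is equivalent to a mean-payoff objective over finite ones. In a Markov decision process with two vertices it can be won almost surely, yet every strategy with $O(t^{1-\eta})$ memory states at time $t$ wins with probability zero.
\end{abstract}

\section{Introduction}

\subsection{Context}

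\paragraph*{Games.}
Two players, Eve and Adam, build an infinite path in a directed graph, the \emph{arena}, whose edges carry letters from a set $C$. The owner of the current vertex picks the next edge, and Eve wants the resulting word to lie in an \emph{objective} $W\subseteq C^\omega$. A \emph{positional} strategy always leaves a given vertex by the same edge. We call $W$ \emph{positional} over a class of arenas if, in each of them, Eve has a positional strategy which wins from every vertex from which she can win at all. Nothing is required of Adam. Our objectives are \emph{prefix-independent}: membership is unaffected by adding or deleting a finite prefix.

\paragraph*{Stochastic games.}
In a \emph{stochastic game}, some vertices belong to neither player, and the next edge from such a vertex is drawn at random. Eve now maximises the probability of $W$. A stochastic game in which Adam owns no vertex is a \emph{Markov decision process} (MDP).

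\paragraph*{Transfer results.}
The classical prefix-independent positional objectives all admit optimal positional strategies in finite stochastic games. This is known for mean-payoff and energy objectives~\cite{LL69,BBE10}, for parity objectives~\cite{CJH04,Zie04} and for Rabin objectives~\cite{CAH05}. Likewise, Muller objectives need no more memory in finite stochastic games than in deterministic ones~\cite{Cha12}.

The same pattern appears for general criteria. Kopczy\'nski~\cite{Kop06,Kop08} proved that prefix-independent \emph{concave} objectives are positional over finite arenas. Gimbert~\cite{Gim07} obtained the analogous result for MDPs, and Gimbert and Kelmendi~\cite{GK23} for stochastic games. Each of these transfers has a separate proof, and one would like to derive such results from a single principle.

\begin{question}\label{q:transfer}
Let $W$ be a prefix-independent Borel objective which is positional over arbitrary arenas. Does Eve have an optimal positional strategy in every finite stochastic game with objective $W$? Failing that, does finite memory suffice?
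\end{question}

To our knowledge, both parts have remained open, even for MDPs.

\paragraph*{Known obstructions.}
The closest negative results drop one of the hypotheses. Without prefix-independence, the weak parity objective needs memory in the presence of chance~\cite{GZ09}, and so do discounted sums with a threshold~\cite{BORV23}. Kozachinskiy~\cite{Koz21} gives further separations for continuous payoffs. Over infinite MDPs, even parity objectives need infinite memory~\cite{KMSW17}, and for mean payoff a step counter with finite memory is not enough~\cite{MM23}. These last constructions use infinitely many different gadgets, which a finite MDP cannot contain.

\paragraph*{Clocks and growing memory.}
When finite memory fails, it is customary to give the strategy a step counter, or \emph{clock}, for free, and to ask how many further memory states it needs at time $t$. This measure is familiar from work on the Big Match~\cite{HIK16}, and it is the one we use.

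\paragraph*{Recent developments.}
Ohlmann~\cite{Ohl23} characterised the positional objectives with a neutral letter by means of well-ordered monotone graphs. Characterisations by automata followed, for prefix-independent objectives in the Borel class $\sig$~\cite{OS26}, for $\omega$-regular objectives~\cite{CO24}, and for Boolean combinations of $\sig$ objectives~\cite{CO25}. All of these concern deterministic games. On the stochastic side, there are general results which lift strategies from MDPs to two-player games~\cite{GZ09,BORV23,DM26}, but they take the memory needed in MDPs as given.

\subsection{Contributions}

We answer both parts of Question~\ref{q:transfer} in the negative.

\paragraph*{A small counterexample.}
For the first part, it is enough to enrich the energy objective with two letters which round the energy level down.

\begin{restatable}{proposition}{smallexample}\label{prop:small}
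There is a prefix-independent $\sig$ objective over four letters which is positional over arbitrary arenas, and an MDP with two vertices in which Eve wins almost surely, while each positional strategy wins with probability $0$.
\end{restatable}

\paragraph*{From positional strategies to almost linear memory.}
In this example one bit of memory suffices. Our main result shows that chance can force the memory to grow almost linearly with time, even when Adam is also positional over finite arenas.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
For every $\eta\in(0,1)$ there are a prefix-independent $\sig$ objective $W$ over a finite alphabet and an MDP $\M$ with two vertices such that the following hold.
\begin{enumerate}
\item[(i)] $W$ is positional over arbitrary arenas.
\item[(ii)] Over finite arenas, $W$ has the same winning regions as a mean-payoff objective, and the complement of $W$ is positional.
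\item[(iii)] Eve wins almost surely in $\M$, with a deterministic strategy whose number of memory states at time $t$ is polynomial in $t$.
\item[(iv)] Every strategy in $\M$ with $O(t^{1-\eta})$ memory states at time $t$ wins with probability $0$, even if it uses a clock and randomisation.
\end{enumerate}
\end{restatable}

One cannot ask in (ii) that the complement be positional over arbitrary arenas. By a theorem of Colcombet and Niwi\'nski~\cite{CN06}, $W$ would then be a parity objective, and these are positional in finite stochastic games.

The difficulty lies in reconciling (i) with (iv). Our objective asks that a certain credit never run out, and it is positional because more credit is always better. For the same reason, Eve may safely remember only a lower estimate of her credit, which tends to save a great deal of memory. We defeat all such savings by moving the credit randomly at many scales at once, so that it cannot be kept inside any small set at an affordable price.

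\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} fixes the definitions and states the results we import. Section~\ref{sec:credit} introduces credit objectives and proves Proposition~\ref{prop:small}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, using estimates on random walks established in Appendix~\ref{app:walk}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Arenas and objectives.}
The alphabet $C$ is finite. Arenas may be infinite and may have parallel edges, and every vertex has an outgoing edge. The word \emph{arena} always refers to the setting without random vertices. An objective is in $\sig$ if it is a countable union of closed subsets of $C^\omega$. A letter $\eps$ is \emph{strongly neutral} for $W$ if $\eps^\omega\in W$, and membership in $W$ is unaffected by inserting a finite block of $\eps$'s before each letter of a word.

\paragraph*{Markov decision processes.}
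We need only one shape of MDP. Suppose that $C$ contains two \emph{test letters} $\tau_0,\tau_1$, and let $\nu$ be a probability distribution on a set $\Gamma\subseteq C$ of \emph{chance letters}. The MDP $\M(\nu)$ has a random vertex, which is initial, and one vertex of Eve. From the random vertex, an edge labelled $\gamma\in\Gamma$ leads to Eve's vertex with probability $\nu(\gamma)$. Two edges, labelled $\tau_0$ and $\tau_1$, lead back. A play therefore has a label
\[
\gamma_0\,\tau_{b_0}\,\gamma_1\,\tau_{b_1}\cdots .
\]
We call $\gamma_t\tau_{b_t}$ \emph{round $t$}, and $b_t\in\{0,1\}$ Eve's \emph{answer} in this round. Time is counted in rounds. The two positional strategies are those which always give the same answer.

\paragraph*{Strategies.}
Let $m\colon\N\to\N$. A \emph{strategy with memory $m$} consists of sets $M_0,M_1,\dots$ with $|M_t|\le m(t)$, a distribution of the initial state $\mu_0\in M_0$, and, for every $t$ and every pair in $M_t\times\Gamma$, a distribution on $\{0,1\}\times M_{t+1}$. In round $t$, the letter $\gamma_t$ is drawn from $\nu$ independently of the past. Then $(b_t,\mu_{t+1})$ is drawn from the distribution attached to $t$ and $(\mu_t,\gamma_t)$.

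Both answers and updates may thus be random and may depend on $t$ in an arbitrary way. Every finite-memory strategy, with or without a clock, has this form with $m$ constant. We write $\F_t$ for the $\sigma$-algebra generated by the rounds before $t$ and by $\mu_0,\dots,\mu_t$.

\paragraph*{Automata.}
A \emph{co-B\"uchi automaton} is a possibly infinite nondeterministic automaton over $C$ whose transitions are either \emph{normal} or \emph{co-B\"uchi}. A path is accepting if it takes finitely many co-B\"uchi transitions. The automaton is \emph{history-deterministic} if transitions can be chosen, knowing only the letters read so far, so that every word of its language receives an accepting path. It is \emph{well-founded and monotone} if its states are well-ordered and, whenever $q\ge p$, $p'\ge q'$ and there is a transition from $p$ to $p'$, there is one of the same kind and with the same letter from $q$ to $q'$.

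\paragraph*{Positionality results.}
We use two results of Ohlmann and Skrzypczak, which build on~\cite{Ohl23}.

\begin{theorem}[\cite{OS26}]\label{thm:os}\leavevmode
\begin{enumerate}
\item[(a)] The language of a countable, history-deterministic, well-founded and monotone co-B\"uchi automaton is positional over arbitrary arenas, provided it is prefix-independent.
\item[(b)] Let $(W_n)_{n\in\N}$ be prefix-independent $\sig$ objectives which have strongly neutral letters and are positional over arbitrary arenas. Then $\bigcup_n W_n$ is positional over arbitrary arenas.
\end{enumerate}
\end{theorem}

We also use the positional determinacy of mean-payoff games, in the following standard form.

\begin{theorem}[\cite{EM79}]\label{thm:em}
In a finite arena with integer weights on the edges, there are a partition of the vertices into $V_{\ge}$ and $V_{<}$ and a positional strategy for each player with the following property. Every cycle reachable from $V_\ge$ under Eve's strategy has non-negative weight, and every cycle reachable from $V_<$ under Adam's strategy has negative weight.
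\end{theorem}

\section{Credit objectives}\label{sec:credit}

\subsection{Positionality}

A \emph{credit system} is a non-empty countable well-ordered set $X$ of \emph{credits}, together with a non-decreasing map
\[
f_c\colon X\cup\{\bot\}\to X\cup\{\bot\}
\]
for each $c\in C$. Here $\bot$ lies below all credits and $f_c(\bot)=\bot$. The \emph{run} from $x\in X$ on a word $c_0c_1\cdots$ is the sequence $x,f_{c_0}(x),f_{c_1}(f_{c_0}(x)),\dots$. It \emph{survives} if it never reaches $\bot$. We put
\[
\Credit(X)=\{w\in C^\omega\mid \text{on some suffix of $w$, the run from some credit survives}\}.
\]
Credit systems are a functional form of Ohlmann's monotone graphs~\cite{Ohl23}, and the finite ones correspond to Kopczy\'nski's monotonic automata~\cite{Kop06}.

\begin{lemma}\label{lem:credit}
For every credit system, $\Credit(X)$ is prefix-independent, belongs to $\sig$ and is positional over arbitrary arenas. A letter which acts as the identity is strongly neutral.
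\end{lemma}

\begin{proof}
Prefix-independence and the last assertion follow from the definition. For $(s,x)\in\N\times X$, the words on which the run started from $x$ at position $s$ survives form a closed set, and $\Credit(X)$ is the union of these sets.

Consider the automaton with states $X$ which has all possible co-B\"uchi transitions, and a normal $c$-transition from $x$ to $x'$ whenever $x'\le f_c(x)$. It is countable, well-founded and monotone. A surviving run is a path of normal transitions, and every such path from $x$ is bounded above by the run from $x$. Hence the automaton recognises $\Credit(X)$, whatever its initial state.

To see that it is history-deterministic, enumerate $\N\times X$. After $t$ letters, call $(s,x)$ \emph{alive} if $s\le t$ and the run started from $x$ at position $s$ has not yet reached $\bot$. Some pair is alive, since we may take $s=t$. We stay in the current credit of the first alive pair, which also fixes the initial state. We take a normal transition when this pair does not change, and a co-B\"uchi transition otherwise. On a word of $\Credit(X)$, the first pair whose run survives is the first alive pair from some moment on, so our path is accepting. Theorem~\ref{thm:os}(a) now applies.
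\end{proof}

\subsection{Two examples}

\paragraph*{Capped energy.}
Given weights $\wt\colon C\to\Z$, extended additively to finite words, let
\begin{align*}
\Capped&=\{w\in C^\omega\mid \text{the weights of the finite infixes of $w$ are bounded below}\},\\
\MP&=\Big\{c_0c_1\cdots\in C^\omega\;\Big|\; \liminf_n \tfrac1n\,\wt(c_0\cdots c_{n-1})\ge0\Big\}.
\end{align*}
Let $X_n$ be the credit system on $\{0,\dots,n\}$ with $f_c(x)=\min(n,x+\wt(c))$, where negative values stand for $\bot$. If a run in $X_n$ survives on a word, then all infixes of this word have weight at least $-n$. Conversely, on such a word the run from $n$ survives. Therefore
\begin{equation}\label{eq:capped}
\Capped=\bigcup_{n\in\N}\Credit(X_n).
\end{equation}
In the terminology of~\cite{OS26}, $\Capped$ is the finitary substitute of $\MP$. Finite arenas do not distinguish the objectives between the two.

\begin{lemma}\label{lem:sandwich}
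Suppose that $\Capped\subseteq W\subseteq\MP$. Then over finite arenas, $W$ has the same winning regions as $\MP$, and its complement is positional.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:em} to an arena with $n$ vertices. A finite path decomposes into simple cycles and fewer than $n$ further edges. Hence the plays from $V_\ge$ which follow Eve's strategy lie in $\Capped$. Along the plays from $V_<$ which follow Adam's strategy, the upper limit of the average weight is at most $-1/n$, so they lie outside $\MP$.
\end{proof}

\paragraph*{Energy with rounding.}
Our second example settles the first part of Question~\ref{q:transfer}.

\smallexample*

\begin{proof}
Let $C=\{+,-,\tau_0,\tau_1\}$ and $X=\N$. Put $f_\pm(x)=x\pm1$, and let $f_{\tau_b}(x)$ be the largest integer $x'\le x$ with $x'\equiv b\pmod 2$. Negative values stand for $\bot$. Lemma~\ref{lem:credit} gives the required properties of $\Credit(X)$. Consider $\M(\nu)$ with $\nu(+)=2/3$ and $\nu(-)=1/3$.

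Suppose that Eve answers $1,0,1,0,\dots$. Starting from an even credit, her tests have no effect, so the credit follows a random walk with positive drift. Such a walk is almost surely bounded below, and then the run from a large enough even credit survives.

Suppose instead that she always answers $b$. After its first test, a run is at a credit of parity $b$ or at $\bot$. From then on, a round $+\tau_b$ leaves the credit unchanged, and a round $-\tau_b$ lowers it by $2$. Almost surely there are infinitely many rounds of the second kind, and then no run survives on any suffix.
\end{proof}

\section{From positional strategies to almost linear memory}\label{sec:main}

This section is devoted to our main result, whose statement we recall.

\maintheorem*

\subsection{The objective}

Fix $\eta\in(0,1)$ and an integer $d\ge 7/\eta$. The alphabet consists of the tests $\tau_0,\tau_1$, a letter $\eps$ which acts as the identity on all credits, and the chance letters
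\[
\Gamma=\{\iota,\ \up_0,\dots,\up_d,\ \dn_0,\dots,\dn_d\}.
\]
We take $\M=\M(\nu)$, where $\iota$ has probability $1/2$ and each arrow has probability $1/(4(d+1))$.

The credits are arranged in levels, and each level consists of a \emph{ladder} with a \emph{ramp} above it. On a ramp, chance moves the credit by a centred random walk. After each move Eve must name the colour of the current credit, and a wrong answer lowers it slightly. When the credit falls off the ramp, the ladder returns it there with high probability. This probability is high enough for a player who never errs, but not for one who errs regularly.

\paragraph*{Levels.}
We define the parameters of level $j\in\N$ by induction. Let $L_j=\sum_{i<j}(\ell_i+N_i)$ and
\[
B_j=2(d+1)\,5^{L_j+2},\qquad K_j=B_j^{\,d},\qquad N_j=B_j^7K_j^2,
\]
and let $\ell_j\ge1$ be the integer with
\begin{equation}\label{eq:ell}
B_jN_j/K_j\le 3^{\ell_j}<3B_jN_j/K_j.
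\end{equation}
The set of credits is
\[
X=\{(j,h)\in\N\times\Z\mid -\ell_j\le h<N_j\},
\]
ordered lexicographically. It has order type $\omega$, and $L_j\ge j$ is the number of credits below level $j$. The credits $(j,h)$ with $h<0$ form the ladder of level $j$, and those with $h\ge0$ form its ramp. We write $(j,N_j)$ for $(j+1,-\ell_{j+1})$, the lowest credit of the next ladder. The index $j$ is omitted from the parameters when the level is clear.

\paragraph*{Colours.}
For $h\in\Z$ let $\bit_a(h)=\lfloor h/2^a\rfloor\bmod 2$. At level $j$, the \emph{colour} of $h\in\Z$ is
\[
z(h)=\big(\bit_0(h)+\bit_{a(h)}(h)\big)\bmod 2,\qquad\text{where } a(h)=1+\big(\lfloor h/2\rfloor\bmod \tfrac B2\big).
\]
Thus the residue of $h$ modulo $B$ selects a binary digit of $h$, and the colour reveals this digit.

\begin{lemma}\label{lem:colours}\leavevmode
\begin{enumerate}
\item[(a)] Both colours occur among any three consecutive integers.
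\item[(b)] Let $h\equiv h'\pmod B$ with $0<|h-h'|\le 2^{B/2}$. Then $z(h+s)\ne z(h'+s)$ for all $s$ in some residue class modulo $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integers $2y$ and $2y+1$ select the same digit and differ only in $\bit_0$, so their colours differ. This gives (a).

For (b), write $h-h'$ as an odd multiple of $2^a$. Since $B$ is even, $1\le a\le B/2$. If $h+s\equiv 2(a-1)\pmod B$, then $a(h+s)=a(h'+s)=a$. The integers $h+s$ and $h'+s$ agree in $\bit_0$ and differ in $\bit_a$.
\end{proof}

\paragraph*{Updates.}
On a ladder, the letters $\iota$ and $\up_i$ send a credit to its successor in $X$, the letters $\dn_i$ send it to its predecessor in $X\cup\{\bot\}$, and the tests leave it unchanged.

For the ramp of level $j$, define non-decreasing maps on $\Z$ by
\[
g_\iota(h)=h,\quad g_{\up_i}(h)=h+B^i,\quad g_{\dn_i}(h)=h-B^i,\quad g_{\tau_b}(h)=\max\{h'\le h\mid z(h')=b\},
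\]
and for $0\le h<N$ put
\[
f_c(j,h)=\big(j,\ \max(-1,\min(N,g_c(h)))\big).
\]
By Lemma~\ref{lem:colours}(a), $g_{\tau_b}(h)$ equals $h$ if $z(h)=b$, and is $h-1$ or $h-2$ otherwise. We will often use that the letters $\dn_i$ strictly lower every credit, and that tests never raise one.

\begin{lemma}
These maps make $X$ a credit system.
\end{lemma}

\begin{proof}
It suffices to show $f_c(x)\le f_c(x')$ when $x'$ is the successor of $x$. This is clear within a ladder and within a ramp. There remain the cases $x=(j,-1)$ and $x=(j,N-1)$. In both of them, the definitions give $f_c(x)\le x'\le f_c(x')$ if $c$ is $\iota$ or $\up_i$, and $f_c(x)\le x\le f_c(x')$ for all other letters.
\end{proof}

\paragraph*{Weights.}
Give weight $2$ to $\iota$ and to each $\up_i$, weight $-1$ to $\dn_d$, and weight $0$ to all other letters. With these weights, our objective is
\[
W=\Credit(X)\cup\Capped.
\]

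\subsection{Deterministic games}

\begin{lemma}\label{lem:det}
The objective $W$ is prefix-independent, belongs to $\sig$, and satisfies (i) and (ii).
\end{lemma}

\begin{proof}
By~\eqref{eq:capped}, $W$ is a countable union of credit objectives in which $\eps$ acts as the identity. Lemma~\ref{lem:credit} and Theorem~\ref{thm:os}(b) give everything except (ii). By Lemma~\ref{lem:sandwich}, it remains to show $\Credit(X)\subseteq\MP$.

Let $\pi(x)$ be the number of applications of $f_{\dn_d}$ needed to reach $\bot$ from $x$. This function is finite and non-decreasing. We claim that for all $x\in X$ and $c\in C$,
\[
\pi(f_c(x))\le\pi(x)+\wt(c).
\]
This is clear for $\dn_d$, and for the letters of weight $0$, which never raise a credit. If $c$ has weight $2$, it is enough that at most two applications of $f_{\dn_d}$ bring $f_c(x)$ down to $x$ or below. One application suffices, unless $x=(j,h)$ is on a ramp and $f_c(x)=(j,N)$. In that case $h\ge N-K$, and two applications lead to $(j,N-1-K)$.

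Summing the inequality along a surviving run shows that the prefixes of a word in $\Credit(X)$ have weights bounded below. Such a word belongs to $\MP$.
\end{proof}

\subsection{Winning almost surely}

Consider the Markov chain on $X\cup\{\bot\}$ which moves from $x$ to $f_\gamma(x)$ with probability $\nu(\gamma)$. On a ladder it moves one step up with probability $3/4$ and one step down with probability $1/4$. Recall that a walk on $\Z$ with these steps ever descends by $n$ with probability $3^{-n}$.

\begin{lemma}\label{lem:chain}
From $(0,0)$, the chain avoids $\bot$ forever with probability at least $1/2$.
\end{lemma}

\begin{proof}
A \emph{trial} at level $j$ starts at $(j,0)$. We run the chain until it reaches $(j+1,0)$, in which case the trial \emph{succeeds}, or $(j,-1)$. In the latter case we continue until the chain drops below the ladder of level $j$, in which case the trial \emph{fails}, or returns to $(j,0)$, where a new trial starts. A trial ends almost surely, since it is confined to finitely many credits and the letters $\dn_i$ lower each of them. By~\eqref{eq:ell}, it fails with probability at most $3^{-\ell}\le K/(BN)$.

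Let us bound the probability of success from below. With probability $1/(4(d+1))$ the first letter is $\up_d$, and the chain moves to $(j,K)$. A centred walk from $K$ with steps of size at most $K$, stopped on leaving $[0,N)$, has mean $K$ and ends below $2N$. It therefore leaves through the top with probability at least $K/(2N)$. The chain then climbs the next ladder, without dropping below it, with probability at least $2/3$. In total, a trial succeeds with probability at least $K/(12(d+1)N)$.

Hence at level $j$ a failure precedes the first success with probability at most $12(d+1)/B_j\le 6\cdot5^{-j-2}$. The sum of these bounds over all $j$ is less than $1/2$.
\end{proof}

\begin{lemma}\label{lem:win}
Eve wins almost surely in $\M$ with a deterministic strategy with memory $O(t^{d+2})$.
\end{lemma}

\begin{proof}
Eve stores a credit, initially $(0,0)$. On seeing $\gamma$ she applies $f_\gamma$ to it, and resets it to $(0,0)$ if the result is $\bot$. She then answers with its colour if it lies on a ramp, and with $0$ otherwise. Her test thus fixes the stored credit. By Lemma~\ref{lem:chain} there are almost surely finitely many resets. After the last one, the stored credits form a surviving run.

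After $t$ rounds the stored credit has level at most $t$. On a ladder, it is within distance $t$ of one of the two ends. On a ramp, it has the form $(j,h+\sum_{i=0}^d n_iB^i)$ with $h\in\{0,N-1\}$ and $|n_i|\le t$. This leaves $O(t^{d+2})$ possibilities.
\end{proof}

\subsection{A lower bound}

We turn to (iv), which rests on the following lemma.

\begin{lemma}\label{lem:lose}
Fix a strategy with memory $m(t)=O(t^{1-\eta})$ and a credit $x_0\in X$. The run from $x_0$ on the label of the play survives with probability $0$.
\end{lemma}

Let $x_t$ be the value of this run at the beginning of round $t$. We fix a level $j$ above that of $x_0$ and show that, if $j$ is large enough, the run survives with probability $O(1/B_j)$. From here on, the constants in $O(\cdot)$ depend only on $d$. We use two time scales,
\[
r=B^3\qquad\text{and}\qquad T=B^6N=B^{2d+13}.
\]
Since $\eta d\ge7$, we have $1+(2d+13)(1-\eta)\le 2d-13\eta$. For large $j$, therefore,
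\begin{equation}\label{eq:large}
4B\,m(t)\le K^2\ \text{ for all } t<T,\qquad\text{and}\qquad N\le 2^{B/2}.
\end{equation}

The proof has three steps. First, at each time the strategy can predict colours from only few credits. Second, the expected number of its errors is small compared with $T$. Third, so few errors cannot keep the run among those credits.

\paragraph*{The free walk.}
Let $\xi_t=g_{\gamma_t}(0)$ be the displacement caused by $\gamma_t$ on the ramp of level $j$. These variables are independent, centred, and bounded by $K$ in absolute value. Put $p_n(y)=\P(\xi_0+\dots+\xi_{n-1}=y)$. The next lemma is where we use the presence of all step sizes $1,B,\dots,B^d$. It is proved in Appendix~\ref{app:walk}.

\begin{restatable}{lemma}{walklemma}\label{lem:walk}
The following hold if $j$ is large enough.
\begin{enumerate}
\item[(a)] With probability at least $3/4$, the sums $\xi_0+\dots+\xi_n$ for $0\le n<r$ meet every residue class modulo $B$.
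\item[(b)] For $r\le n\le T$ and $y\in\Z$,
\[
p_n(y)=O\Big(\frac1{K\sqrt n}\Big)\qquad\text{and}\qquad|p_n(y+1)-p_n(y)|=O\Big(\frac1{K^2n}\Big).
\]
\end{enumerate}
\end{restatable}

\paragraph*{What the memory can predict.}
Call an integer $h\in[0,N)$ \emph{predicted at time $t$} if
\[
b_s=z(h+\xi_t+\dots+\xi_s)\qquad\text{for all } s \text{ with } t\le s<t+r.
\]
For $\mu\in M_t$, let $S_t(\mu)$ be the set of those $h$ which are predicted at time $t$ with probability at least $1/2$, when the strategy is started in round $t$ from the state $\mu$. Let $S_t=\bigcup_{\mu\in M_t}S_t(\mu)$. This set is not random.

\begin{claim}\label{cl:small}
For $t<T$ we have $|S_t|\le K^2$.
\end{claim}

\begin{proof}
Let $A$ be the event that the sums $\xi_t+\dots+\xi_s$ for $t\le s<t+r$ meet every residue class modulo $B$. On $A$, two distinct integers of $[0,N)$ which are congruent modulo $B$ cannot both be predicted, by Lemma~\ref{lem:colours}(b) and~\eqref{eq:large}. So at most $B$ integers are predicted on $A$.

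Start the strategy from $\mu$. By Lemma~\ref{lem:walk}(a), for each $h\in S_t(\mu)$ the probability that $A$ holds and $h$ is predicted is at least $1/4$. Summing over $h$ gives $|S_t(\mu)|\le4B$, and~\eqref{eq:large} concludes.
\end{proof}

\paragraph*{How many errors Eve can afford.}
Let $\zeta$ be the first time $t$ at which $x_t$ equals $\bot$ or $(j,N)$, with $\zeta=\infty$ if there is none. The run cannot rise above level $j$ before time $\zeta$. Each round $t<\zeta$ is of exactly one of the following kinds.
\begin{itemize}
\item It is \emph{low} if $x_t<(j,0)$. In this case $x_{t+1}\le(j,0)$.
\item It is a \emph{fall} if $x_t$ is on the ramp of level $j$ and $x_{t+1}=(j,-1)$.
\item It is the \emph{exit} if $x_t$ is on this ramp and $x_{t+1}=(j,N)$.
\item Otherwise $x_t=(j,h)$ and $x_{t+1}$ are both on this ramp. The round is \emph{correct} if $b_t=z(h+\xi_t)$, and an \emph{error} if not.
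\end{itemize}
An \emph{incident} is a round $t<\zeta$ which is not correct.

We represent the run as a perturbation of the free walk. Let $y_0=0$ and
\[
y_{t+1}=\begin{cases}
0&\text{if round $t$ is low or a fall,}\\
g_{\tau_{b_t}}(y_t+\xi_t)&\text{if round $t$ is an error,}\\
y_t+\xi_t&\text{otherwise, including when } t\ge\zeta.
\end{cases}
\]
By induction, for $t<\zeta$ we have $y_t=0$ if round $t$ is low, and $x_t=(j,y_t)$ if it is not. Moreover $y_t\ge0$ for all $t\le\zeta$. Define $\delta_t$ by
\[
y_{t+1}=y_t+\xi_t+\delta_t.
\]
In a low round $\delta_t=-\xi_t$, and in a fall $-K\le y_t+\xi_t\le1$, so $|\delta_t|\le K$ in both cases. In an error $\delta_t\in\{-1,-2\}$. In all other rounds $\delta_t=0$.

\begin{claim}\label{cl:budget}
The expected number of incidents is at most $4B^2N$, and $\sum_t\E|\delta_t|\le6B^2N$.
\end{claim}

\begin{proof}
We first bound the number $\Lambda$ of low rounds. Give depth $n$ to the $n$th predecessor of $(j,0)$ in $X\cup\{\bot\}$, and depth $0$ to all credits from $(j,0)$ upwards. The ladder of level $j$ has depths $1,\dots,\ell$, and $\bot$ has depth $\ell+L+1$. For $x$ of depth $n$, put
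\[
R(x)=\begin{cases}3^n-2n&\text{if } n\le\ell,\\ 3^\ell\,5^{n-\ell}&\text{if } n>\ell.\end{cases}
\]
This is positive and non-decreasing in the depth. Hence tests never decrease $R$, and neither does a round which starts at depth $0$ or at $\bot$.

At a depth $n$ with $1\le n\le\ell$, the expectation of $R$ after the chance letter is at least
\[
\tfrac34\big(3^{n-1}-2(n-1)\big)+\tfrac14\big(3^{n+1}-2(n+1)\big)=3^n-2n+1.
\]
At a credit $x$ of depth greater than $\ell$, the chance letter increases the depth with probability $1/4$, so this expectation is at least $\frac54R(x)\ge R(x)+1$. Thus each low round increases $R$ by at least $1$ in conditional expectation, and no other round decreases it. Using~\eqref{eq:ell} and $B\ge3\cdot5^{L+1}$, we obtain
\[
\E\Lambda\le R(\bot)=3^\ell\,5^{L+1}\le B^2N/K.
\]

Every fall is followed by a low round, so there are at most $\Lambda$ falls. Let $Z_n$ be the number of errors before time $n$. Since $\zeta$ is a stopping time and the $\xi_t$ are centred,
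\[
0\le\E\,y_{\min(\zeta,n)}=\sum_{t<n}\E\,\delta_t\le 2K\,\E\Lambda-\E Z_n.
\]
So the total number $Z$ of errors satisfies $\E Z\le2B^2N$. The claim follows, as there are at most $2\Lambda+Z+1$ incidents, and $\sum_t|\delta_t|\le2K\Lambda+2Z$.
\end{proof}

Consequently, little time before $\zeta$ is spent outside the sets $S_t$.

\begin{claim}\label{cl:outside}
We have $\sum_t\P(t<\zeta\text{ and } y_t\notin S_t)\le8B^5N$.
\end{claim}

\begin{proof}
Suppose that $t<\zeta$ and that none of the rounds $t,\dots,t+r-1$ is an incident. If $\zeta$ is finite, round $\zeta-1$ is an incident, so all these rounds come before $\zeta$ and are correct. This means that $y_t$ is predicted at time $t$.

The variable $y_t$ and the event $\{t<\zeta\}$ are $\F_t$-measurable. Given $\F_t$, the subsequent rounds are distributed as if the strategy were started in round $t$ from $\mu_t$. On the event that $t<\zeta$ and $y_t\notin S_t$, the conditional probability that $y_t$ is predicted is therefore less than $1/2$. Hence
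\[
\P(t<\zeta\text{ and } y_t\notin S_t)\le2\,\P(\text{one of the rounds $t,\dots,t+r-1$ is an incident}).
\]
When we sum over $t$, each incident is counted at most $r=B^3$ times. We conclude by Claim~\ref{cl:budget}.
\end{proof}

\paragraph*{The run cannot be confined.}
We now show that little time is spent inside the sets $S_t$ either. The proof removes the perturbations $\delta_s$ one by one, in the manner of Lindeberg's replacement argument.

\begin{claim}\label{cl:inside}
We have $\sum_{t<T}\P(y_t\in S_t)=O(B^5N)$.
\end{claim}

\begin{proof}
Fix $t<T$. For $n\le t$ and $y\in\Z$, let
\[
Q_n(y)=\sum_{h\in S_t}p_n(h-y)
\]
be the probability that $n$ free steps lead from $y$ into $S_t$. Then $Q_0$ is the indicator function of $S_t$. Since $\xi_s$ is independent of $y_s$, we have $\E\,Q_n(y_s+\xi_s)=\E\,Q_{n+1}(y_s)$. Telescoping gives
\begin{equation}\label{eq:telescope}
\P(y_t\in S_t)=Q_t(0)+\sum_{s<t}\E\big[Q_{t-s-1}(y_s+\xi_s+\delta_s)-Q_{t-s-1}(y_s+\xi_s)\big].
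\end{equation}

There are numbers $\alpha_n$ and $\lambda_n$, independent of $t$ and $y$, with
\[
Q_n(y)\le\alpha_n\qquad\text{and}\qquad|Q_n(y+1)-Q_n(y)|\le\lambda_n.
\]
Indeed, for $n<r$ we take $\alpha_n=\lambda_n=1$. For $r\le n<T$, Claim~\ref{cl:small} and Lemma~\ref{lem:walk}(b) allow $\alpha_n=O(K/\sqrt n)$ and $\lambda_n=O(1/n)$.

As $\delta_s$ is an integer, the term of index $s$ in~\eqref{eq:telescope} is at most $\lambda_{t-s-1}\,\E|\delta_s|$. This bound holds however $\delta_s$ depends on $\xi_s$. Summing over $t<T$ and applying Claim~\ref{cl:budget}, we get
\[
\sum_{t<T}\P(y_t\in S_t)\le\sum_{n<T}\alpha_n+6B^2N\sum_{n<T}\lambda_n=O\big(r+K\sqrt T+B^2N(r+\log T)\big).
\]
Finally $r=B^3$, $\log T=O(\log B)$ and $K\sqrt T=N/\sqrt B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lose}]
If the run survives, then either $\zeta\ge T$, or $\zeta<T$ and round $\zeta-1$ is the exit. By Claims~\ref{cl:outside} and~\ref{cl:inside},
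\[
T\cdot\P(\zeta\ge T)\le\sum_{t<T}\P(t<\zeta)=O(B^5N).
\]
Since $T=B^6N$, the first case has probability $O(1/B)$.

In the second case, let $u-1$ be the last low round, which exists because round $0$ is low. Then $y_u=0$. None of the rounds $u,\dots,\zeta-1$ is low or a fall, so $\delta_t\le0$ in all of them, and
\[
N\le y_\zeta\le\xi_u+\dots+\xi_{\zeta-1}.
\]
Hence $|\xi_0+\dots+\xi_{n-1}|\ge N/2$ for some $n\le T$. By Kolmogorov's inequality, this has probability at most $4TK^2/N^2=4/B$.

The run thus survives with probability $O(1/B_j)$ for all large $j$, and $B_j$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:det} and~\ref{lem:win} give everything except (iv). Fix a strategy with memory $O(t^{1-\eta})$. Almost surely, the chance letters contain arbitrarily long blocks of $\dn_d$. Tests have weight $0$, so the play then lies outside $\Capped$.

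If the play lies in $\Credit(X)$, then for some $s\in\N$ and $x\in X$ the run started from $x$ at the beginning of round $s$ survives. From round $s$ on, the play is generated by a strategy with memory $m(s+t)=O(t^{1-\eta})$, whose initial state is distributed as $\mu_s$. By Lemma~\ref{lem:lose}, each of these countably many runs survives with probability $0$. Hence $W$ has probability $0$.
\end{proof}

\section{Conclusion}

We showed that positionality of a prefix-independent objective over arbitrary arenas does not carry over to finite MDPs. Adding a single random vertex can raise the memory required from one state to more than $t^{1-\eta}$ states at time $t$. This happens for $\sig$ objectives which no finite arena distinguishes from mean payoff.

\paragraph*{Open questions.}
Our alphabet has $O(1/\eta)$ letters, because the walk on a ramp is built from translations, and a bounded number of translations spreads the credit only at a polynomial rate. We do not know whether one finite alphabet, one objective and one MDP can serve for all $\eta$. Monotone updates which do not commute would be a natural tool.

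The objective of Theorem~\ref{thm:main} is explicit, but it is built for the purpose and its levels grow very quickly. Can a positional prefix-independent objective recognised by a deterministic pushdown automaton require infinite memory in a finite MDP?

\begin{thebibliography}{KMSW17}

\bibitem[BBE10]{BBE10} T.~Br\'azdil, V.~Bro\v{z}ek, and K.~Etessami. One-counter stochastic games. In \emph{FSTTCS}, 2010.

\bibitem[BORV23]{BORV23} P.~Bouyer, Y.~Oualhadj, M.~Randour, and P.~Vandenhove. Arena-independent finite-memory determinacy in stochastic games. \emph{Logical Methods in Computer Science}, 19(4), 2023.

\bibitem[CAH05]{CAH05} K.~Chatterjee, L.~de Alfaro, and T.~A. Henzinger. The complexity of stochastic Rabin and Streett games. In \emph{ICALP}, 2005.

\bibitem[Cha12]{Cha12} K.~Chatterjee. The complexity of stochastic M\"uller games. \emph{Information and Computation}, 211, 2012.

\bibitem[CJH04]{CJH04} K.~Chatterjee, M.~Jurdzi\'nski, and T.~A. Henzinger. Quantitative stochastic parity games. In \emph{SODA}, 2004.

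\bibitem[CN06]{CN06} T.~Colcombet and D.~Niwi\'nski. On the positional determinacy of edge-labeled games. \emph{Theoretical Computer Science}, 352, 2006.

\bibitem[CO24]{CO24} A.~Casares and P.~Ohlmann. Positional $\omega$-regular languages. In \emph{LICS}, 2024. arXiv:2401.15384.

\bibitem[CO25]{CO25} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and BC($\Sigma^0_2$) objectives. In \emph{ICALP}, 2025. arXiv:2502.05840.

\bibitem[DM26]{DM26} M.~Dantam and R.~Mayr. Mean-payoff-parity and lifting strategies from MDPs to 2-player stochastic games. arXiv:2606.19324, 2026.

\bibitem[EM79]{EM79} A.~Ehrenfeucht and J.~Mycielski. Positional strategies for mean payoff games. \emph{International Journal of Game Theory}, 8, 1979.

\bibitem[Gim07]{Gim07} H.~Gimbert. Pure stationary optimal strategies in Markov decision processes. In \emph{STACS}, 2007.

\bibitem[GK23]{GK23} H.~Gimbert and E.~Kelmendi. Submixing and shift-invariant stochastic games. \emph{International Journal of Game Theory}, 52, 2023.

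\bibitem[GZ09]{GZ09} H.~Gimbert and W.~Zielonka. Pure and stationary optimal strategies in perfect-information stochastic games with global preferences. Preprint, 2009.

\bibitem[HIK16]{HIK16} K.~A. Hansen, R.~Ibsen-Jensen, and M.~Kouck\'y. The Big Match in small space. In \emph{SAGT}, 2016.

\bibitem[KMSW17]{KMSW17} S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and D.~Wojtczak. Parity objectives in countable MDPs. In \emph{LICS}, 2017.

\bibitem[Kop06]{Kop06} E.~Kopczy\'nski. Half-positional determinacy of infinite games. In \emph{ICALP}, 2006.

\bibitem[Kop08]{Kop08} E.~Kopczy\'nski. \emph{Half-positional determinacy of infinite games}. PhD thesis, University of Warsaw, 2008.

\bibitem[Koz21]{Koz21} A.~Kozachinskiy. Continuous positional payoffs. In \emph{CONCUR}, 2021.

\bibitem[LL69]{LL69} T.~M. Liggett and S.~A. Lippman. Stochastic games with perfect information and time average payoff. \emph{SIAM Review}, 11, 1969.

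\bibitem[MM23]{MM23} R.~Mayr and E.~Munday. Strategy complexity of point payoff, mean payoff and total payoff objectives in countable MDPs. \emph{Logical Methods in Computer Science}, 19(1), 2023.

\bibitem[Ohl23]{Ohl23} P.~Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. \emph{TheoretiCS}, 2, 2023.

\bibitem[OS26]{OS26} P.~Ohlmann and M.~Skrzypczak. Positionality in $\sig$ and a completeness result. \emph{Logical Methods in Computer Science}, 22(2), 2026. arXiv:2309.17022.

\bibitem[Zie04]{Zie04} W.~Zielonka. Perfect-information stochastic parity games. In \emph{FoSSaCS}, 2004.

\end{thebibliography}

\appendix

\section{Proof of the random walk estimates}\label{app:walk}

The tools are classical: the cover time of a cycle, and Fourier inversion as in the proof of the local limit theorem. We give the details because the constants must not depend on $B$.

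\walklemma*

\begin{proof}
(a) Modulo $B$, the walk moves by $+1$ or $-1$, each with probability $1/(4(d+1))$, and otherwise stays put. When it has just visited its $k$th residue, with $k<B$, it is at one end of an arc of $k$ visited residues. It needs $k$ moves on average to leave this arc. Visiting all residues thus takes $B(B-1)/2$ moves on average, hence at most $(d+1)B^2$ steps on average. For large $B$ we have $r-1\ge4(d+1)B^2$, and Markov's inequality gives (a).

(b) The characteristic function of one step is
\[
\varphi(\theta)=\E\,e^{2\pi\mathrm{i}\theta\xi_0}=1-\frac1{d+1}\sum_{k=0}^d\sin^2(\pi B^k\theta)\in[0,1].
\]
We use that $\sin^2(\pi u)\ge4u^2$ for $|u|\le1/2$. If $|\theta|\le1/(2K)$, the term $k=d$ gives
\[
\varphi(\theta)\le\exp\big(-4K^2\theta^2/(d+1)\big).
\]
If $1/(2K)<|\theta|\le1/2$, let $k<d$ be the largest index with $B^k|\theta|\le1/2$. Then $B^k|\theta|>1/(2B)$, so
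\[
\varphi(\theta)\le\exp\big(-1/((d+1)B^2)\big).
\]
For $n\ge r=B^3$ and $|\theta|\le1/2$, it follows that
\[
\varphi(\theta)^n\le e^{-4nK^2\theta^2/(d+1)}+e^{-B/(d+1)}.
\]
By Fourier inversion, $p_n(y)=\int_{-1/2}^{1/2}\varphi(\theta)^ne^{-2\pi\mathrm{i}\theta y}\,d\theta$. Therefore
\begin{align*}
p_n(y)&\le\int_{-1/2}^{1/2}\varphi(\theta)^n\,d\theta=O\Big(\frac1{K\sqrt n}+e^{-B/(d+1)}\Big),\\
|p_n(y+1)-p_n(y)|&\le\int_{-1/2}^{1/2}2\pi|\theta|\,\varphi(\theta)^n\,d\theta=O\Big(\frac1{K^2n}+e^{-B/(d+1)}\Big).
\end{align*}
For $n\le T$ we have $K^2n\le B^{4d+13}$, so for large $B$ the exponential term is the smaller one in both bounds.
\end{proof}

\end{document}
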